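\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\si}{\mathsf{i}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\dM}{d_{\rm Met}}
\newcommand{\iM}{\iota_{\rm Met}}
\newcommand{\dR}{d_{\rm dR}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Existence and uniqueness of the action of $D\bf g$\\[4pt] in local BV theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\begin{abstract}
In BV formalism, an equivariant measure is obtained from a representation of the DGLA $D\bf g$, where $\bf g$ is the algebra of vector fields on the worldsheet. Such a representation has so far been assumed, or constructed in particular models. We show that at the classical level it exists in every regular generally covariant local theory, and is unique up to a canonical transformation, if it is allowed to depend on an auxiliary metric. We compute it in closed form for the topological sigma-model with a Wess-Zumino term $H$, in any dimension $n\geq 2$, and prove that it can be reduced to a representation of the cone $C\bf g$ if and only if $H$ is exact. For $n=2$ this gives a worldsheet theory in which the higher generators of $D\bf g$ cannot be avoided.
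\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

The measure of a string worldsheet theory can be described as a closed form on a space of Lagrangian submanifolds \cite{MS,M16}. Dividing by diffeomorphisms requires an equivariant version of this form. Mikhailov \cite{M20} showed that one is provided by a homomorphism $r$ from the differential graded Lie algebra (DGLA) $D\bf g$ of Alekseev and \v Severa \cite{AS} to the algebra of BV Hamiltonians. The same homomorphism governs the passage from unintegrated to integrated vertex operators \cite{M20,M22}.

Two questions were left open. The first is whether $r$ exists, and how unique it is. The order-by-order procedure in Section 6.4 of \cite{M20} meets a possible obstruction at each order. The second is whether any worldsheet theory needs more of $D\bf g$ than its quotient $C\bf g$, the cone of $\bf g$. No example was known in \cite{M20} or in \cite{M22}. We answer both questions for the classical master equation in local field theory. The rest of this section outlines the results.

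\subsection{Representations of $D\bf g$}

Let $S$ be the BV action, $d=[S,\_]$, and $l\langle\xi\rangle$ the BV Hamiltonian of $\xi\in\bf g$. A representation of $D\bf g$ extending $l$ is a formal series $i(\xi)=i_1(\xi)+i_2(\xi)+\ldots$, with $i_k$ of degree $k$ in $\xi$ and of ghost number $-2k$, such that:
\begin{align}
 &d\,i(\xi)+\tfrac12[i(\xi),i(\xi)]=l\langle\xi\rangle \label{MC}\\
 &[l\langle\zeta\rangle,i(\xi)]=\left.\tfrac{d}{dt}\right|_{t=0}i(\xi+t[\zeta,\xi]) \label{Equiv}
\end{align}
The equivariant half-density is then $e^{S+i(\xi)}$. The representation factors through $C\bf g$ exactly when $i$ is linear in $\xi$.

\subsection{Existence and uniqueness}

We assume the usual regularity property of gauge theories: $d$ has no cohomology on local functions of negative ghost number. We allow $i$ to depend on an auxiliary Riemannian metric $h$ and on its differential $\psi$, which together form a contractible pair.

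Theorem \ref{ThmMain} says that Eqs. (\ref{MC}) and (\ref{Equiv}) then have a local solution, and that any two solutions are related by a $\xi$-dependent canonical transformation. Thus \emph{all} the obstructions vanish, and $r$ is determined by $S$ up to equivalence. There are two reasons. Since $\xi$ is an arbitrary function, a functional of $\xi$ has a preferred density, and total derivatives play no role. The metric reduces Eq. (\ref{Equiv}) to invariance under the compact group $SO(n)$. An example in Section \ref{sec:MetricNeeded} shows that without the metric the theorem is false.

\subsection{Vertex operators}

The same argument shows that every integrated vertex operator has an equivariant extension, unique up to trivial ones. An unintegrated vertex of ghost number two extends to all orders in $\xi$ as soon as it extends to the first order (Section \ref{sec:Vertex}).

\subsection{A worldsheet theory which needs $D\bf g$}

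Consider the $n$-dimensional sigma-model with classical action
\begin{equation}
 \int_\Sigma P_i\wedge dX^i+\int_{\partial^{-1}\Sigma}X^*H \label{Classical}
\end{equation}
where $H$ is a closed $(n+1)$-form on the target. Theorem \ref{ThmWZ} gives an explicit solution $i(\xi)$, which is a polynomial of degree $n$. We then recover the de Rham class of $H$ from the top coefficient $i_n$. If this class is nonzero, no solution is linear in $\xi$. The simplest case is $n=2$ with target $S^3$ and $H$ the volume form.

\subsection{Scope}

The odd Laplace operator is not defined on local functionals. Our theorems concern $d=[S,\_]$ and say nothing about anomalies. The model (\ref{Classical}) is a topological worldsheet theory, not a critical string. We make no claim about the pure spinor superstring.

\subsection{Previous work}

The reduction of the equivariant problem to Eqs. (\ref{MC}) and (\ref{Equiv}) is due to \cite{MS,M16,M20}. The relation between integrated and unintegrated vertices was derived globally in \cite{M22}, for a given $r$. Getzler studied Eq. (\ref{MC}) for translations \cite{G19,G21}. The linear solution for AKSZ models appears in \cite{BCQZ}. A nonlinear solution for abelian Yang-Mills theory was obtained by BV pushforward in \cite{BCZ}; it is nonlocal. A related phenomenon in conformal field theory is the Kazama algebra \cite{K,G95}, where the operator product of two antighosts is BRST exact but nonzero.

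Our induction is the homological perturbation argument used to construct the BV action itself \cite{FH,FK}. Its first step, apart from covariance, is Noether's second theorem. We use the vanishing theorem of \cite{BBH} and the classical description of natural operators by normal coordinates \cite{E}. For $n=2$, the model (\ref{Classical}) is the twisted Poisson sigma-model \cite{KS} with zero bivector. Its BV formulation, and the use of the Euler vector field in superfield expressions, are in \cite{IS}. Functions on the space $Z$ of Section \ref{sec:Constant} were studied in \cite{KoS}, and the map of Section \ref{sec:Simplex} is built from Whitney's elementary forms \cite{W}.

\section{Notations}

$\Sigma$ is a closed oriented manifold of dimension $n$, with coordinates $\sigma^\alpha$, and ${\bf g}={\rm Vect}(\Sigma)$. The bracket of $\bf g$ is minus the commutator of vector fields, so that the action on functionals is a homomorphism. As in \cite{M20}, angular brackets indicate linear dependence.

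The odd Poisson bracket is denoted $[\_,\_]$. It is a Lie superbracket after reversal of parity. If $V$ is a local vector field on a space of fields, $\underline V$ is its BV Hamiltonian, linear in the corresponding antifields. For $F$ independent of these antifields:
\begin{equation}
 [\underline V,\underline{V'}]=\underline{[V,V']}\,,\qquad [\underline V,F]=VF \label{Semidirect}
\end{equation}
In particular $l\langle\xi\rangle=\underline{L_\xi}$, where $L_\xi$ is the Lie derivative. Fermionic fields are allowed, but the parity of all our functionals equals their ghost number mod 2.

\section{Local BV theories}

\subsection{Locality and covariance}

Let $\phi$ denote a finite collection of fields and antifields. We assume that they are sections of a natural bundle. This means that orientation-preserving local diffeomorphisms act on them, by formulas of finite order. The action on variables of nonzero ghost number is linear, and antifields are densities dual to the fields.

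A \emph{local function} depends on finitely many derivatives of $\phi$ at a point. It is smooth in those of ghost number zero and polynomial in the others. One may also allow formal power series in the variables of negative ghost number, with local coefficients. Sections \ref{sec:Acyclic}--\ref{sec:Vertex} apply to either choice.

An expression is \emph{natural} if it is given by the same formula in all oriented coordinate systems. We assume that the variational derivatives of $S$ are local and natural; $S$ itself may contain a Wess-Zumino term. Then $d=[S,\_]$ acts on local functions and commutes with total derivatives and with changes of coordinates. We assume $d^2=0$ and $d\,l\langle\xi\rangle=0$.

\subsection{Regularity}

We call the theory \emph{regular} if the following holds.
\begin{itemize}
\item[(R)] Every $d$-closed local function of negative ghost number is $d$-exact. If it depends smoothly on finitely many real parameters, the primitive can be chosen to do so.
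\end{itemize}
This is the standard property of the BV resolution. By Theorem 5.2 of \cite{BBH}, if the field equations and their Noether identities satisfy the regularity conditions stated there, the BRST cohomology in local forms vanishes at negative ghost number. The proof rests on a contracting homotopy for the Koszul-Tate differential, in which extra parameters are inert. The property is not automatic: it fails for the spinning particle \cite{G15}. We take (R) as a hypothesis, and verify it directly in our examples.

\subsection{The auxiliary metric}

Add a Riemannian metric $h$ of ghost number $0$, a symmetric tensor $\psi$ of ghost number $1$, and their antifields. Define two odd vector fields:
\begin{equation}
 \dM h=\psi\,,\quad \dM\psi=0\,,\qquad \iM\langle\xi\rangle h=0\,,\quad \iM\langle\xi\rangle\psi=L_\xi h
\end{equation}
Each squares to zero, and their anticommutator is the Lie derivative $L^{\rm Met}_\xi$ of $h$ and $\psi$. Put:
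\begin{equation}
 \hat S=S+\underline{\dM}\,,\qquad \hat l\langle\xi\rangle=l\langle\xi\rangle+\underline{L^{\rm Met}_\xi}\,,\qquad
 \hat\imath(\xi)=\underline{\iM\langle\xi\rangle}+j(\xi) \label{Ansatz}
\end{equation}
where $j$ depends on $\phi,h,\psi,\xi$ but not on $h^\star,\psi^\star$. In other words, $j$ is a differential form on the space of metrics, over which the string measure is integrated in any case.

A \emph{natural functional} is the integral of a natural density built from finitely many derivatives of $\phi,h,\psi,\xi$, smooth in $h$ and polynomial in $\psi$ and $\xi$. Densities which differ locally by a total derivative are identified. Natural functionals are closed under the bracket, $d$, $\dM$ and $\iM\langle\xi\rangle$. They satisfy Eq. (\ref{Equiv}) with $\hat l$ in place of $l$. Since $[\xi,\xi]=0$, this implies:
\begin{equation}
 [\hat l\langle\xi\rangle,F(\xi)]=0 \label{LKills}
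\end{equation}

Give $\xi$ ghost number $2$. A term of degree $k$ in $\xi$ and degree $p$ in $\psi$ has \emph{weight} $w=2k+p$. If its total ghost number is $m$, its ghost number in $\phi$ alone is $m-w$. Let $\cc^m$ be the space of formal series in $w$ of natural functionals with total ghost number $m$ and $k\geq1$. In particular $w\geq2$ in $\cc$. The operator $d$ preserves $k$ and $p$, the operators $\dM$ and $\iM\langle\xi\rangle$ raise $w$ by one, and the bracket adds weights.

For $j\in\cc^0$ put $\bS=\hat S+\hat\imath(\xi)$. Eq. (\ref{MC}) for the extended theory says that $R=0$, where:
\begin{equation}
 R=\tfrac12[\bS,\bS]-\hat l\langle\xi\rangle=(d+\dM+\iM\langle\xi\rangle)j+\tfrac12[j,j]-l\langle\xi\rangle\;\in\;\cc^1 \label{Curv}
\end{equation}
We then call $j$ a \emph{solution}. A solution independent of $h$ and $\psi$ is the same as a natural solution $i$ of Eq. (\ref{MC}) in the original theory.

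Any $g\in\cc^{-1}$ generates a canonical transformation $\bS\mapsto e^{\ad g}\bS$. It preserves the form (\ref{Ansatz}) and, by Eq. (\ref{LKills}), maps solutions to solutions. We call such solutions \emph{equivalent}.

\section{Cohomology at negative ghost number}\label{sec:Acyclic}

In this section the theory is regular, and ``negative'' refers to the ghost number in $\phi$.

\subsection{Natural densities}

\begin{proposition}\label{PropDens}
A $d$-closed natural density $\omega$ of negative ghost number equals $d\beta$ for some natural density $\beta$, of the same degrees in $\xi$ and $\psi$. The same holds for natural scalars, also when $\xi$ is required to vanish at the point where they are evaluated.
\end{proposition}

\begin{proof}
Evaluate $\omega$ at $\sigma=0$, on metrics for which the coordinates are normal:
\begin{equation}
 h_{\alpha\beta}(\sigma)\,\sigma^\beta=\sigma^\alpha
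\end{equation}
The jets of such metrics, of any fixed order, form a finite-dimensional affine space $N$. We get a local function of $\phi$ which depends smoothly on a point of $N$ and polynomially on the jets of $\psi$ and $\xi$. It is invariant under $SO(n)$.

Conversely, any such invariant function defines a natural density. At each point we evaluate it in oriented normal coordinates centered there, and multiply by the Riemannian volume form. This is well defined because normal coordinates are unique up to $SO(n)$, and their finite jets depend smoothly on finite jets of $h$.

These two operations are mutually inverse. They commute with $d$, which is natural and does not act on $h,\psi,\xi$. Now expand the function representing $\omega$ in monomials in the jets of $\psi$ and $\xi$, and apply (R) to each coefficient, with $N$ as the space of parameters. Average the resulting primitive over $SO(n)$. The average is an invariant primitive, and it defines $\beta$. For scalars, omit the volume form. The condition $\xi(0)=0$ only removes some of the polynomial variables.
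\end{proof}

\subsection{Natural functionals}

The corresponding statement for functionals is false in general. For example, a global symmetry gives a class of ghost number $-1$. It becomes true once the functional depends on $\xi$.

\begin{proposition}\label{PropFun}
A $d$-closed natural functional $F$ of negative ghost number, and of degree $k\geq1$ in $\xi$, is $d$ of a natural functional of the same degrees in $\xi$ and $\psi$.
\end{proposition}

\begin{proof}
Consider the natural density:
\begin{equation}
 \omega_F=\frac1k\,\xi^\alpha\frac{\delta F}{\delta\xi^\alpha}
\end{equation}
It does not depend on the choice of a density for $F$, because variational derivatives annihilate total derivatives. Euler's identity and integration by parts give $F=\int\omega_F$. The operator $d$ commutes with total derivatives and with partial derivatives in the jets of $\xi$. Therefore $d\omega_F=\omega_{dF}=0$. By Proposition \ref{PropDens}, $\omega_F=d\beta$, and so $F=d\int\beta$.
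\end{proof}

\section{Construction of the representation}

\subsection{Existence and uniqueness}

\begin{theorem}\label{ThmMain}
In a regular theory:
\begin{itemize}
\item[(a)] A solution $j\in\cc^0$ exists. Hence $(\hat l,\hat\imath)$ is a representation of $D\bf g$ by local BV Hamiltonians, with the differential $[\hat S,\_]$.
\item[(b)] Any two solutions are equivalent.
\item[(c)] For any solution, $[\bS,\_]$ is a differential on $\cc$, with no cohomology at ghost numbers $m\leq1$.
\end{itemize}
\end{theorem}

\begin{proof}
For any $j\in\cc^0$ and $F\in\cc$:
\begin{equation}
 [\bS,F]=dF+(\mbox{terms which raise the weight}) \label{Leading}
\end{equation}
An element of $\cc^m$ with $m\leq1$ has ghost number $m-w<0$ in $\phi$. So Proposition \ref{PropFun} applies to each of its homogeneous components.

(a) For any $j$, the Jacobi identity, the invariance of $\hat S$ and Eq. (\ref{LKills}) give:
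\begin{equation}
 [\bS,R]=-[\bS,\hat l\langle\xi\rangle]=0
\end{equation}
Start with $j=0$, for which $R=-l\langle\xi\rangle$ has weight $2$. Suppose that $R$ has no terms of weight less than $w$. By Eq. (\ref{Leading}), its part $R_w$ of weight $w$ is $d$-closed. Therefore $R_w=-dj_w$ for some $j_w\in\cc^0$ of weight $w$. Replacing $j$ with $j+j_w$ changes $R$ by $dj_w$ plus terms of higher weight. This removes $R_w$, and the induction continues.

(b) Let $j$ and $j'$ be solutions, and let $\epsilon$ be the lowest part of $j'-j$, of weight $w$. Subtracting the two equations (\ref{Curv}) gives $d\epsilon=0$. Therefore $\epsilon=-dg_w$ with $g_w\in\cc^{-1}$ of weight $w$. Since
\begin{equation}
 e^{\ad g_w}\bS=\bS-dg_w+(\mbox{weight}>w)
\end{equation}
the transformed $j$ agrees with $j'$ through weight $w$. Repeat this step. The product of the transformations converges weight by weight, and by the Baker-Campbell-Hausdorff formula it equals $e^{\ad g}$ for some $g\in\cc^{-1}$.

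(c) We have $[\bS,[\bS,F]]=[\hat l\langle\xi\rangle,F]=0$. If $F\in\cc^m$ is a cocycle and $m\leq1$, its lowest part is $d$-closed, and hence equals $dF'$. Then $F-[\bS,F']$ is a cocycle starting at a higher weight. Repeating this, we find that $F$ is exact.
\end{proof}

\subsection{Theories which contain a metric}

\begin{proposition}
Suppose that in a regular theory a Riemannian metric $h(\phi)$ is built locally and naturally from the fields of ghost number zero. Allow formal series in the variables of negative ghost number. Then Theorem \ref{ThmMain} holds on the original phase space, without $h$ and $\psi$.
\end{proposition}

\begin{proof}
It is enough to prove Proposition \ref{PropFun} for functionals independent of $h$ and $\psi$. Let $F$ be such a functional, with $dF=0$. Using Proposition \ref{PropFun}, solve successively $dF_0=F$ and $dF_{p+1}=-\dM F_p$. At each step the right hand side is $d$-closed and has negative ghost number in $\phi$. Then $(d+\dM)\sum_pF_p=F$.

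Now substitute $h=h(\phi)$ and $\psi=d\,h(\phi)$. This substitution turns $d+\dM$ into $d$ and does not change $F$. The resulting series is well defined: the ghost number of $F_p$ in $\phi$ tends to $-\infty$, so its degree in the variables of negative ghost number tends to infinity.
\end{proof}

\subsection{Can the metric always be omitted?}\label{sec:MetricNeeded}

It cannot. Take $n=2$, a scalar $\chi$, a density $\mu$, a field $\Gamma_\alpha$ and a ghost one-form $c_\alpha$. Let $\zeta\in\bf g$ act on $\Gamma_\alpha$ as on a one-form, with the additional term $\chi\,\partial_\alpha\partial_\beta\zeta^\beta$. Thus $\Gamma/\chi$ transforms as the trace of a connection. The action
\begin{equation}
 S=\int\left(\mu\chi+\Gamma^{\star\alpha}c_\alpha\right)
\end{equation}
is invariant. Up to signs, $d$ maps $\mu^\star\mapsto\chi$, $\chi^\star\mapsto\mu$, $\Gamma\mapsto c$ and $c^\star\mapsto\Gamma^\star$. All variables form contractible pairs, so (R) holds by the homotopy of Appendix \ref{app:Regular}.

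Suppose that $di_1=l$ for some natural $i_1$ independent of $h$. Then $V=[i_1,\_]$ satisfies $[d,V]=L_\xi$, and so $d(V\chi)=\xi^\alpha\partial_\alpha\chi$. In $(V\chi,V\Gamma_\alpha)$, set all variables except $\mu^\star$ to zero and keep the terms linear in $\mu^\star$. Since $d$ is linear, we obtain a natural bilinear operator
\begin{equation}
 (\xi,\mu^\star)\mapsto\left(\pm\,\xi^\beta\partial_\beta\mu^\star,\;K_\alpha(\xi,\mu^\star)\right)
\end{equation}
with values in the bundle of pairs $(\chi,\Gamma_\alpha)$.

Evaluate it on $\xi=\partial_1$ and $\mu^\star=\sigma^1$. Both are invariant under $\zeta=(\sigma^2)^2\partial_2$, so the section $(\pm1,K_\alpha)$ must be invariant too. But $\zeta$ vanishes to second order at the origin. The variation of $K_\alpha$ there is $\pm\partial_\alpha\partial_\beta\zeta^\beta$, which is nonzero. This is a contradiction.

\section{Vertex operators}\label{sec:Vertex}

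Fix a solution in a regular theory. The equations below are the classical versions of those in Sections 10.2 and 11.4 of \cite{M20}.

\begin{proposition}
Let $U$ be a natural functional of ghost number zero, independent of $\xi$, with $[\hat S,U]=0$. There exists $\delta i\in\cc^0$ such that $[\bS,U+\delta i]=0$. It is unique up to adding $[\bS,g]$ with $g\in\cc^{-1}$.
\end{proposition}

\begin{proof}
The element $[\bS,U]=[\hat\imath(\xi),U]$ belongs to $\cc^1$. It is a cocycle, because $[\hat l\langle\xi\rangle,U]=0$. Apply Theorem \ref{ThmMain}(c) with $m=1$ for existence, and with $m=0$ for uniqueness.
\end{proof}

An unintegrated vertex is inserted at a point $o\in\Sigma$, and $\xi$ is restricted to vanish at $o$. An equivariant vertex is a series ${\cal V}(\xi)$ of natural scalars evaluated at $o$, such that $[\bS,{\cal V}]=0$.

\begin{proposition}
Let $\cal V$ have total ghost number $q$. Suppose that $[\bS,{\cal V}]$ contains only terms of degree $k>(q+1)/2$ in $\xi$. Then $\cal V$ can be made equivariant by adding terms of such degrees. For $q=2$, only the degrees $k\leq1$ can be obstructed.
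\end{proposition}

\begin{proof}
On natural scalars the square of $[\bS,\_]$ is $\xi^\alpha\partial_\alpha$, which vanishes at $o$. The terms with $k>(q+1)/2$ form a subcomplex, in which $[\bS,{\cal V}]$ is a cocycle. At total ghost number $q+1$, the elements of this subcomplex have ghost number $q+1-2k-p<0$ in $\phi$. Repeat the proof of Theorem \ref{ThmMain}(c), using Proposition \ref{PropDens}.
\end{proof}

\section{Sigma-model with a Wess-Zumino term}

\subsection{The BV action}

Let $n\geq2$, let $Y$ be a compact manifold with coordinates $x^i$, and let $H=\frac1{(n+1)!}H_{i_0\ldots i_n}dx^{i_0}\cdots dx^{i_n}$ be a closed form on $Y$. The fields are the components of a map $\XX:\Pi T\Sigma\to Y$:
\begin{equation}
 \XX^i=\sum_{I\subset\{1,\ldots,n\}}\theta^IX^i_I\,,\qquad {\rm gh}\,X_I=-|I|\,,\qquad X_\emptyset=X
\end{equation}
Their antifields have ghost numbers $|I|-1$. Those with $|I|=1$ form the field $P$ of Eq. (\ref{Classical}). On $\Pi T\Sigma$ we have the derivations:
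\begin{equation}
 \sd=\theta^\alpha\partial_\alpha\,,\qquad \si=\xi^\alpha\frac{\partial}{\partial\theta^\alpha}\,,\qquad E=\theta^\alpha\frac{\partial}{\partial\theta^\alpha}\,,\qquad [\sd,\si]=L_\xi
\end{equation}
To integrate a function on $\Pi T\Sigma$, move all $\theta$ to the right and integrate the coefficient of $\theta^1\cdots\theta^n$. Then:
\begin{equation}
 \int\sd F=\int\si F=0\,,\qquad\int EF=n\int F \label{Integrals}
\end{equation}
We abbreviate:
\begin{equation}
 u=\sd\XX\,,\qquad v=\si\XX\,,\qquad e=E\XX\,,\qquad\lambda=L_\xi\XX
\end{equation}
Here $u,v$ are odd and $e,\lambda$ are even. We write $H(w_0,\ldots,w_n)=H_{i_0\ldots i_n}(\XX)w_0^{i_0}\cdots w_n^{i_n}$, and $v^k$ means $k$ copies of the argument $v$. This expression is symmetric in its odd arguments.

Define odd vector fields on the space of fields by:
\begin{equation}
 Q\XX=-\sd\XX\,,\qquad G\XX=\si\XX
\end{equation}
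They anticommute with $\sd$ and $\si$ and commute with $E$. It follows that $Q^2=G^2=0$ and $[Q,G]=L_\xi$. The BV action is $S=\underline Q+W$, where the Wess-Zumino term is defined by its variation:
\begin{equation}
 \delta W=\frac1{n!}\int H(\delta\XX,u^n) \label{WZ}
\end{equation}
If $H=\dR b$, where $\dR$ is the de Rham differential, then $W=\frac1{n!}\int b(u^n)$. We have $QW=0$, because $H(u^{n+1})$ contains $n+1$ factors of $\theta$. So $S$ satisfies the master equation. The theory is regular (Appendix \ref{app:Regular}).

\subsection{The representation}

\begin{theorem}\label{ThmWZ}
\begin{itemize}
\item[(a)] The following is a natural solution of Eq. (\ref{MC}):
\begin{equation}
 i(\xi)=\underline G+\sum_{k=1}^n\gamma_kA_k\,,\qquad A_k=\int H(e,v^k,u^{n-k})\,,\qquad\gamma_k=\frac{n!}{k\,(n-k)!\,(n+k)!} \label{Solution}
\end{equation}
\item[(b)] If $H$ is exact, there is a natural solution linear in $\xi$.
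\item[(c)] If $H$ is not exact, no solution $j\in\cc^0$ is linear in $\xi$, even if it depends on $h$ and $\psi$. Moreover, every solution independent of $h$ and $\psi$ has $i_n\neq0$.
\end{itemize}
\end{theorem}

On a two-dimensional worldsheet, Eq. (\ref{Solution}) reads:
\begin{equation}
 i(\xi)=\underline G+\frac13\int H(E\XX,\si\XX,\sd\XX)+\frac1{24}\int H(E\XX,\si\XX,\si\XX)
\end{equation}
In coordinates on $Y$, no term of $S$ or $i$ contains a field together with its own antifield. So the formal odd Laplace operator annihilates them term by term.

Part (c) refers to the field content (\ref{Ansatz}). It does not exclude a linear solution after adding further fields. Indeed, any $D\bf g$-module gives a $C\bf g$-module upon tensoring with the Weil algebra \cite{AS}.

\begin{proof}[Proof of (a)]
By Eq. (\ref{Semidirect}), Eq. (\ref{MC}) is equivalent to:
\begin{equation}
 (Q+G)\Big(W+\sum_k\gamma_kA_k\Big)=0 \label{Linear}
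\end{equation}
Put $B_k=\int H(v^k,u^{n+1-k})$. Eq. (\ref{WZ}) gives $GW=B_1/n!$. In Appendix \ref{app:Calc} we show that, for $1\leq k\leq n$:
\begin{equation}
 QA_k=-\frac{n+k}{n+1-k}\,B_k\,,\qquad GA_k=\frac{k}{k+1}\,B_{k+1}\,,\qquad B_{n+1}=0 \label{QAGA}
\end{equation}
Therefore Eq. (\ref{Linear}) holds if:
\begin{equation}
 \gamma_1=\frac{n}{(n+1)!}\,,\qquad(k+1)\gamma_{k+1}=\frac{n-k}{n+k+1}\,k\gamma_k
\end{equation}
The coefficients in Eq. (\ref{Solution}) satisfy these relations.
\end{proof}

\begin{proof}[Proof of (b)]
Let $H=\dR b$, and consider the natural functional:
\begin{equation}
 \beta=\frac1{n!}\int b(e,u^{n-1}) \label{Beta}
\end{equation}
By Eq. (\ref{Table}), $Q\beta=-W$, and so $S=e^{\ad\beta}\underline Q$. The transformation $e^{\ad\beta}$ preserves $l$. Applying it to the solution $\underline G$ of the theory with $H=0$, we get the linear solution $\underline G-G\beta$.
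\end{proof}

The proof of (c) occupies the next two subsections.

\subsection{Restriction to constant fields}\label{sec:Constant}

Take $\Sigma$ locally to be ${\bf R}^n$, with $h$ the standard flat metric and $\psi=0$. Take $\xi$ and all fields and antifields constant. These configurations form the finite-dimensional odd symplectic manifold $\Pi T^*Z$, where:
\begin{equation}
 Z={\rm Maps}({\bf R}^{0|n},Y)
\end{equation}
For a natural functional $F$, let $\bar F$ be the value of its density on them. Total derivatives do not contribute to $\bar F$. Variational derivatives become partial derivatives, so $F\mapsto\bar F$ preserves the bracket. Moreover:
\begin{equation}
 \overline{(d+\dM+\iM\langle\xi\rangle)F}=0
\end{equation}
because the variational derivatives of $S$, as well as $\psi$ and $L_\xi h$, vanish on these configurations.

Let $j$ be the solution (\ref{Solution}). Since $u=0$ on constant fields, $\bar\jmath=\underline G+\gamma_n\bar A_n$. By Theorem \ref{ThmMain}(b), any other solution $j'$ satisfies:
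\begin{equation}
 \bar\jmath\,'=e^{\ad\bar g}\left(\underline G+\gamma_n\bar A_n\right) \label{Conj}
\end{equation}
for some series $\bar g$ which vanishes at $\xi=0$.

Suppose that $j'$ is a solution of one of the two kinds excluded in (c). We claim that $\bar\jmath\,'$ \emph{vanishes on the zero section} $Z\subset\Pi T^*Z$.
\begin{itemize}
\item If $j'$ is linear in $\xi$, then $\bar\jmath\,'$ equals the linear part of Eq. (\ref{Conj}). Since $n\geq2$, this is $\underline G$, which vanishes on $Z$.
\item Let $j'$ be independent of $h$ and $\psi$. On $Z$, its term of degree $k$ in $\xi$ has ghost number $-2k$, so the $X_I$ in it carry $2k$ lower indices in total. Covariance under dilatations of ${\bf R}^n$ requires $2k-k=n$. Only $k=n$ can contribute, and $\bar\jmath\,'$ vanishes on $Z$ if $i'_n=0$.
\end{itemize}

Functions on $\Pi T^*Z$ are the direct sum of two Lie subalgebras: the functions independent of the antifields, which commute, and the functions vanishing on $Z$. Working order by order in $\xi$, we can therefore factorize:
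\begin{equation}
 e^{\ad\bar g}=e^{\ad g_+}e^{\ad g_0}
\end{equation}
with $g_0$ in the first subalgebra and $g_+$ in the second. Eq. (\ref{Conj}) becomes:
\begin{equation}
 e^{-\ad g_+}\bar\jmath\,'=\underline G+\gamma_n\bar A_n-Gg_0
\end{equation}
The left hand side vanishes on $Z$. Hence, as functions on $Z$:
\begin{equation}
 \gamma_n\bar A_n=Gg_0 \label{Exact}
\end{equation}
It remains to show that Eq. (\ref{Exact}) forces $H$ to be exact.

\subsection{Recovering the class of $H$}\label{sec:Simplex}

For each $\alpha$, define the $\alpha$-degree of a monomial as the number of its factors $X_I$ with $\alpha\in I$, minus its degree in $\xi^\alpha$. This grading comes from rescaling $\theta^\alpha$, so it is independent of the coordinates on $Y$. The operator $G$ preserves all these degrees, and $\bar A_n$ has degrees $(1,\ldots,1)$. We may therefore assume that $g_0$ has degrees $(1,\ldots,1)$ and is of degree $n-1$ in $\xi$. Then every monomial of $g_0$ contains, for each $\alpha$, a factor $X_I$ with $\alpha\in I$. Now set $\xi=(1,\ldots,1)$.

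Let $\triangle=\{t_\alpha\geq0,\;\sum t_\alpha=1\}$ be the $(n-1)$-simplex, and put:
\begin{equation}
 \tau=\theta^\alpha t_\alpha\,,\qquad z=\dR\tau\,,\qquad\kappa=\frac{\tau}{1-z}
\end{equation}
Define a homomorphism of algebras $\pi$, from functions on $Z$ to differential forms on $Y\times\triangle$, by expanding in $\theta$ the formula:
\begin{equation}
 \pi(\XX^i)=x^i+\kappa\,dx^i
\end{equation}
Since $\kappa^2=0$, we have $\pi(F(\XX))=F+\kappa\,\dR F$ for every function $F$ on $Y$. So $\pi$ is independent of the coordinates. It has three properties.

\emph{First}, $\pi G=\dR\pi$. Indeed, $\si\tau=1$ and $\si z=0$ on $\triangle$, and therefore:
\begin{equation}
 \pi(G\XX^i)=(\si\kappa)\,dx^i=\frac{dx^i}{1-z}=(1+\dR\kappa)\,dx^i=\dR\pi(\XX^i)
\end{equation}

\emph{Second}, $\pi(g_0)$ pulls back to zero on the boundary of $\triangle$. On the face $t_\alpha=0$, the expression $\kappa$ does not contain $\theta^\alpha$. Hence $\pi(X_I)$ vanishes there whenever $\alpha\in I$.

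\emph{Third}, integration over $\triangle$ gives:
\begin{equation}
 \int_\triangle\pi(\gamma_n\bar A_n)=\pm H \label{Class}
\end{equation}
To see this, note that $\pi(v^i)=(1-z)^{-1}dx^i$ and $\pi(e^i)=(E\kappa)\,dx^i=\tau(1-z)^{-2}dx^i$. Using $\tau^2=0$:
\begin{equation}
 \pi\big(H(e,v^n)\big)=(n+1)!\;\frac{\tau}{(1-z)^{n+2}}\;H
\end{equation}
The part of degree $n$ in $\theta$ is $(n+1)!\binom{2n}{n-1}\tau z^{n-1}H$. The coefficient of $\theta^1\cdots\theta^n$ in $\tau z^{n-1}$ is
\begin{equation}
 \pm(n-1)!\sum_\alpha(-1)^{\alpha-1}t_\alpha\,dt_1\cdots\widehat{dt_\alpha}\cdots dt_n
\end{equation}
and its integral over $\triangle$ is $\pm1$. Finally $\gamma_n=(n-1)!/(2n)!$, so $\gamma_n(n+1)!\binom{2n}{n-1}=1$. This proves Eq. (\ref{Class}).

Apply $\int_\triangle\pi$ to Eq. (\ref{Exact}). The three properties and Stokes' theorem give:
\begin{equation}
 H=\pm\int_\triangle\dR\pi(g_0)=\pm\,\dR\int_\triangle\pi(g_0)
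\end{equation}
So $H$ is exact. This completes the proof of Theorem \ref{ThmWZ}. \qed

\appendix

\section{Proof of Eq. (\ref{QAGA})}\label{app:Calc}

By Eq. (\ref{Integrals}), under the integral we may replace $Q$ with $Q+\sd$, and $G$ with $G-\si$. Both of these odd derivations annihilate $\XX$, so no derivatives of $H$ appear. The relations
\begin{equation}
 Eu=\sd e+u\,,\qquad Ev=\si e-v\,,\qquad\sd v+\si u=\lambda \label{Relations}
\end{equation}
give:
\begin{equation}
\begin{array}{lll}
 (Q+\sd)e=-u\,,\quad&(Q+\sd)v=\lambda\,,\quad&(Q+\sd)u=0\\[2pt]
 (G-\si)e=-v\,,\quad&(G-\si)v=0\,,\quad&(G-\si)u=-\lambda
\end{array}\label{Table}
\end{equation}
Put $C_k=\int H(e,\lambda,v^k,u^{n-1-k})$. When an odd derivation acts on an odd argument, the Koszul sign cancels the sign from moving the resulting even argument next to $e$. Therefore:
\begin{equation}
 QA_k=-B_k+k\,C_{k-1}\,,\qquad GA_k=-B_{k+1}-(n-k)\,C_k \label{Raw}
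\end{equation}

Now let $1\leq k\leq n+1$ and $m=n+1-k$. Terms with a vanishing coefficient $m$ are to be omitted. We claim that:
\begin{align}
 &E\,H(v^k,u^m)-m\,\sd H(e,v^k,u^{m-1})-k\,\si H(e,v^{k-1},u^m)\nonumber\\
 &\qquad=(m-k)\,H(v^k,u^m)-km\,H(e,\lambda,v^{k-1},u^{m-1}) \label{Closed}
\end{align}
The terms on the left in which the coefficients of $H$ are differentiated add up to $(\dR H)(e,v^k,u^m)=0$. In the others, use Eq. (\ref{Relations}). The terms containing $\sd e$ and $\si e$ cancel. Those containing $\sd v$ and $\si u$ each have coefficient $-km$, and they combine into $\lambda$.

Integrating Eq. (\ref{Closed}) gives $nB_k=(m-k)B_k-km\,C_{k-1}$, that is:
\begin{equation}
 (2k-1)\,B_k=-k\,(n+1-k)\,C_{k-1}
\end{equation}
For $k=n+1$ this says $B_{n+1}=0$. For $k\leq n$, use it to eliminate the $C$'s from Eq. (\ref{Raw}). The result is Eq. (\ref{QAGA}).

\section{Regularity of the sigma-model}\label{app:Regular}

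Since $dX=0$, the differential commutes with multiplication by functions of $X$. By a partition of unity on $Y$, it is enough to verify (R) in a coordinate ball, where $H=\dR b$. There the transformation $e^{\ad\beta}$, with $\beta$ from Eq. (\ref{Beta}), shifts the antifields by local functions of $\XX$ and identifies $S$ with $\underline Q$.

For $S=\underline Q$, the differential is linear. Up to signs, it is dual to the de Rham differential on the Taylor series of $\XX$ and of its conjugate superfield. By the formal Poincar\'e lemma, we can choose linear coordinates on the jets as follows. Two groups of them are $d$-closed: $X$ itself, and the antifields $c$ of the top component $X_{1\ldots n}$, of ghost number $n-1>0$. All the others form pairs $(y_a,y'_a)$ with $dy_a=y'_a$.

Let $\varrho=\sum_ay_a\,\partial/\partial y'_a$. Then $[d,\varrho]$ is the Euler vector field of the variables $y,y'$. For a $d$-closed local function $F$:
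\begin{equation}
 F=F|_{y=y'=0}+d\int_0^1\frac{dt}{t}\,(\varrho F)(X,c,ty,ty')
\end{equation}
The first term depends only on $X$ and $c$, so it vanishes at negative ghost number. The primitive is local and depends smoothly on any parameters. This proves (R).

\end{document}
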